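\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\result}[2]{\par\vspace{2mm}{\bf Result #1:} {\itshape #2}\par\vspace{2mm}}

\begin{document}

\title{Time--optimal simulation of arbitrary two--qubit Hamiltonians\\ under homogeneous control}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spins that can only be driven collectively often have interactions with no exchange symmetry. We determine when one two--qubit Hamiltonian can simulate another under such control, and with what minimal time overhead, with no assumption on either Hamiltonian. The simulation is possible if and only if there is a positive semidefinite $10\times10$ matrix obeying explicit linear constraints. The same criterion is exact for any number of qubits whose couplings share one anisotropy tensor, with arbitrary Dzyaloshinskii--Moriya terms and local fields. It can fail with two anisotropy tensors. The proof rests on a new sum--of--squares theorem for the rotation group.
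\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hamiltonian simulation with homogeneous control}

Fast pulses applied to a system with Hamiltonian $H$ make it evolve according to an average of rotated copies of $H$ \cite{HW}. In many spin systems a pulse necessarily acts in the same way on all $N$ qubits. It is then a homogeneous local unitary (HLU), and the Hamiltonians within reach are
\begin{equation}
H'=\sum_k t_k\,u_k^{\otimes N}H\,(u_k^{\otimes N})^\dagger,\qquad u_k\in SU(2),\quad t_k\ge0,\quad \sum_kt_k=c,
\label{model}
\end{equation}
up to a constant and a uniform field, which cost nothing. The time overhead $c$ is the laboratory time spent per unit of simulated time. We write $H'\le_{\rm HLU}cH$ when Eq.~(\ref{model}) can be satisfied.

Masanes, Vidal and Latorre \cite{MVL} solved this problem for two qubits in two cases. If both interactions are symmetric under exchange of the qubits, the condition is majorization between the spectra of the coupling matrices. If both are antisymmetric, it is an inequality between the lengths of two vectors. They also treated a general $H$ when the target is symmetric, by averaging away everything but the symmetric part of $H$.

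\subsection{Interactions without exchange symmetry}

Spin--orbit coupling produces symmetric anisotropy and antisymmetric (Dzyaloshinskii--Moriya) exchange together, and different spins usually feel different fields. One pulse sequence must then reshape all these terms at once, so the conditions of \cite{MVL} are no longer sufficient.

Several partial answers are known. Llor, Olejniczak and Pines \cite{Llor} found the limits for sequences that merely rescale the tensors of each rank. Linear programming gives the best sequence within a fixed finite set of pulses \cite{CYL,BenAttar}, and the reachable set can be traced numerically \cite{ChenCory}. Beschastnyi, Patel and Tinoco \cite{BPT} describe its affine hull for a general pulse group and give inner estimates in examples. Gong, Votto and Choi \cite{GVC}, who drive several subensembles, give a necessary majorization condition and a condition that is sufficient up to rescaling. To our knowledge no finite necessary and sufficient condition was available for a general pair of two--qubit Hamiltonians.

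Geometrically, the reachable set is the convex hull of an orbit of $SO(3)$, an orbitope \cite{SSS}. Semidefinite descriptions are known for the orbit of one symmetric tensor \cite{SSS,AW} and for that of any number of vectors \cite{SSS,SPW}. We need the joint orbit. There is a standard semidefinite relaxation for quadratic problems on $SO(3)$, but it is not exact in general \cite{Brynte}. Exactness of such relaxations has been guaranteed near noiseless instances \cite{CAPT}.

\subsection{Results}

We show that this relaxation is exact for the simulation problem. More precisely, we obtain:

\vspace{2mm}
\noindent ($i$) A necessary and sufficient condition for HLU simulation between any two two--qubit Hamiltonians, local terms included. The minimal overhead is the value of a semidefinite program of size $10\times10$.

\vspace{2mm}
\noindent ($ii$) The same for $N$ qubits whose couplings share one anisotropy tensor. The size of the matrix does not grow with $N$.

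\vspace{2mm}
\noindent ($iii$) The underlying theorem: a function $\tr(BRSR^T)$, with $B$ and $S$ symmetric, plus any affine function of $R$, is nonnegative on $SO(3)$ only if it is a sum of squares of affine functions.

\vspace{2mm}
\noindent ($iv$) The limits of ($ii$). The condition can fail with two independent anisotropy tensors. With five, there is in general no semidefinite criterion of any size.
\vspace{2mm}

Sect.~II derives ($i$) and ($ii$) from ($iii$), which is proved in sect.~III. Sect.~IV establishes ($iv$), and sect.~V concludes.

\section{Optimal simulation of arbitrary Hamiltonians using HLU}

For $q=(q_0,\vec q\,)\in\RR^4$ define the quadratic forms
\begin{equation}
Q=q_0^2+|\vec q\,|^2,\qquad R=(q_0^2-|\vec q\,|^2)I+2\vec q\,\vec q^{\,T}+2q_0[\vec q\,],
\end{equation}
where $[\vec x]\vec y=\vec x\times\vec y$. When $Q=1$, the pulse $u=q_0I-i\vec q\cdot\vec\sigma$ acts by $u(\vec x\cdot\vec\sigma)u^\dagger=(R\vec x)\cdot\vec\sigma$, and $R$ runs over $SO(3)$. The ten forms $Q,R_{ij}$ are a basis of the quadratic forms in $q$. They obey
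\begin{equation}
RR^T=R^TR=Q^2I,\qquad R[\vec x]R^T=Q\,[R\vec x],\qquad R\vec x\times R\vec y=Q\,R(\vec x\times\vec y).
\label{Rid}
\end{equation}

A real linear functional $L$ on quartic forms is given by the $35$ numbers $L(q_aq_bq_cq_d)$. Its \emph{moment matrix} is the $10\times10$ matrix with these entries, rows being labeled by $q_aq_b$ and columns by $q_cq_d$. We write $L\succeq0$ if this matrix is positive semidefinite. Equivalently, $L$ is nonnegative on squares of real quadratic forms. We apply $L$ to vectors and matrices entry by entry.

\subsection{Two--qubit Hamiltonians}

After dropping the constant and the uniform field, any two--qubit Hamiltonian reads
\begin{equation}
H=\vec g\cdot(\vec\sigma\otimes I-I\otimes\vec\sigma)+\sum_{i,j}M_{ij}\,\sigma_i\otimes\sigma_j,\qquad
M=\tfrac13(\tr M)I+S+[\vec d\,].
\end{equation}
We call the symmetric traceless matrix $S$ the \emph{anisotropy tensor}. Eq.~(\ref{model}) becomes
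\begin{equation}
c=\sum_kt_k,\qquad M'=\sum_kt_kR_kMR_k^T,\qquad \vec g\,'=\sum_kt_kR_k\vec g .
\label{mix}
\end{equation}

Spectral data cannot decide whether these equations have a solution. Take $\vec g=\vec g\,'=0$, $\tr M\neq0$ and $M'=M^T$, so that $H'$ is $H$ with the qubits exchanged. The trace forces $c=1$. Since $M'$ and $M$ have equal norm, a single rotation must then fix $S$ and reverse $\vec d$. This is impossible when $\det(\vec d,S\vec d,S^2\vec d\,)\ne0$.

\subsubsection{The simulation criterion}

Given a solution of Eq.~(\ref{mix}), with $R_k=R(q^{(k)})$ and $Q(q^{(k)})=1$, put $L(F)=\sum_kt_kF(q^{(k)})$. Then
\begin{equation}
L\succeq0,\qquad L(Q^2)=c,\qquad L(RMR^T)=M',\qquad L(QR\vec g\,)=\vec g\,'.
\label{crit}
\end{equation}

The converse is not automatic. There are nonnegative quartic forms in four variables that are not sums of squares \cite{Hilbert}, so some $L\succeq0$ come from no pulse sequence. However, by Eq.~(\ref{Rid}) the linear constraints in (\ref{crit}) involve $L$ only on the space
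\begin{equation}
\mathcal V_S=\{\,QZ+\tr(BRSR^T)\ :\ Z\text{ a real quadratic form},\ B=B^T\text{ real}\,\},
\end{equation}
whose dimension is at most $15$. In sect.~III we prove that every nonnegative element of $\mathcal V_S$ is a sum of squares (Result 3).

Let $\mathcal C\subset\mathcal V_S^*$ be the convex cone generated by the evaluations $F\mapsto F(q)$ with $Q(q)=1$. It is closed, because these evaluations form a compact set and all take the value $1$ on $Q^2$. Suppose the restriction of some $L\succeq0$ to $\mathcal V_S$ lay outside $\mathcal C$. A separating hyperplane would give a nonnegative $F\in\mathcal V_S$ with $L(F)<0$, and this cannot happen for a sum of squares. Hence $L(F)=\sum_kt_kF(q^{(k)})$ on $\mathcal V_S$, with at most $15$ terms by Carath\'eodory's theorem. So (\ref{crit}) implies (\ref{mix}).

\result{1}{Let $H$ and $H'$ be arbitrary two--qubit Hamiltonians. Then $H'\le_{\rm HLU}cH$ if and only if some $L$ satisfies (\ref{crit}). The minimal time overhead is
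\begin{equation}
c_{\min}=\min\{\,L(Q^2)\ :\ L\succeq0,\ L(RMR^T)=M',\ L(QR\vec g\,)=\vec g\,'\,\},
\label{sdp}
\end{equation}
and no simulation exists if this program is infeasible.}

The minimum is attained, since the functionals $L\succeq0$ with $L(Q^2)\le c$ form a compact set.

As an illustration, take an Ising coupling with a parallel Dzyaloshinskii--Moriya term, $M=\vec e_3\vec e_3^{\,T}+[\vec e_3]$. We wish to make the symmetric part isotropic, $M'=I/3+x[\vec e_3]$, with $x$ as large as possible. Here $c=1$, and the two conditions of \cite{MVL}, applied separately, allow $x=1$. But (\ref{crit}) gives $0\le L\big((R_{33}-xQ)^2\big)=1/3-x^2$. The bound $x=1/\sqrt3$ is reached by three equally weighted rotations that send $\vec e_3$ to an orthonormal triple with sum $\sqrt3\,\vec e_3$.

\subsubsection{Time--optimal protocols}

In general the rotations can also be found by semidefinite programming. Let $\omega\in\mathcal C$ be the restriction of an optimal $L$. Among the extensions $L_0\succeq0$ of $\omega$, choose one whose moment matrix has maximal rank. Consider all $L_1\succeq0$ whose moment matrices vanish on the kernel of that of $L_0$. Their restrictions make up the smallest face of $\mathcal C$ containing $\omega$. Minimizing $L_1(F)$ over them, for a generic $F\in\mathcal V_S$ and with $L_1(Q^2)=1$, selects an extreme ray of this face. That ray is an evaluation, at the rotation $R_1=L_1(QR)$.

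Now subtract from $\omega$ the largest multiple $t_1$ of this evaluation that leaves it in $\mathcal C$. The remainder lies in a face of smaller dimension. After at most $15$ rounds we have an optimal protocol $\{t_k,R_k\}$.

\subsection{Multi--qubit systems with a common anisotropy}

Consider now
\begin{equation}
H=\sum_i\vec g_i\cdot\vec\sigma^{(i)}+\sum_{i<j}\vec\sigma^{(i)}\cdot M^{(ij)}\vec\sigma^{(j)},\qquad\sum_i\vec g_i=0,
\label{many}
\end{equation}
and a target $H'$ of the same form. The analogue of (\ref{crit}) is
\begin{equation}
L\succeq0,\qquad L(Q^2)=c,\qquad L(RM^{(ij)}R^T)=M'^{(ij)},\qquad L(QR\vec g_i)=\vec g_i{}'.
\label{critN}
\end{equation}
It is always necessary. If the anisotropy tensors of all the $M^{(ij)}$ are multiples of one $S$, every quartic in (\ref{critN}) lies in $\mathcal V_S$, and the argument above applies unchanged.

\result{2}{Let the anisotropy tensors in (\ref{many}) be multiples of a single matrix. The isotropic couplings, Dzyaloshinskii--Moriya vectors and local fields may be arbitrary. Then $H'\le_{\rm HLU}cH$ if and only if some $L$ satisfies (\ref{critN}). A time--optimal protocol needs at most $15$ rotations, for every $N$.}

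This covers, for example, $XYZ$ models with a fixed ratio of couplings and secular dipolar ensembles, on any graph and in arbitrary static fields.

\section{Sums of squares on the rotation group}

We now prove that a nonnegative $F\in\mathcal V_S$ is a sum of squares. We first trade $F$ for a polynomial that is only quadratic in $q$. If the claim fails, an extreme separating functional yields a positive definite form $G$ and an operator $T$ of a special shape. We then compute enough of $G$ to see that it cannot be positive definite.

The strategy of studying the kernel of an extreme functional follows Blekherman \cite{Blekherman}. The cone $\Sigma^*$ below is one of the cones of matrices with positive partial transpose studied by Hildebrand \cite{Hildebrand}. The subtraction of product vectors and the use of $[T,\bar T]$ come from the separability theory of $2\times N$ systems \cite{KCKL}.

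\subsection{Reduction to Hermitian squares}

Subtracting the smallest eigenvalues, we can write $-B$ and $S$ as multiples of $I$ plus $\vec\alpha_1\vec\alpha_1^T+\vec\alpha_2\vec\alpha_2^T$ and $\vec\beta_1\vec\beta_1^T+\vec\beta_2\vec\beta_2^T$ respectively. Put $\vec\alpha=\vec\alpha_1+i\vec\alpha_2$, $\vec\beta=\vec\beta_1+i\vec\beta_2$ and $\zeta=\vec\alpha^TR\vec\beta$. By Eq.~(\ref{Rid}),
\begin{equation}
|\zeta|^2=\sum_{i,j=1}^2(\vec\alpha_i^TR\vec\beta_j)^2-2Q\,(\vec\alpha_1\times\vec\alpha_2)^TR\,(\vec\beta_1\times\vec\beta_2).
\end{equation}
Thus, after a redefinition of $Z$,
\begin{equation}
F=QZ-|\zeta|^2 .
\end{equation}
The cone of sums of squares is closed. We may therefore add $\epsilon Q^2$ to $F$, perturb the two vectors, and assume $\vec\alpha^T\vec\alpha\ne0\ne\vec\beta^T\vec\beta$.

We shall use only one property of $\zeta$. For complex $q$ the matrix $u=q_0I-i\vec q\cdot\vec\sigma$ has determinant $Q$, and $R_{ij}=\frac12\tr(\sigma_iu\sigma_j\varepsilon u^T\varepsilon^T)$ with $\varepsilon=i\sigma_2$. On the quadric $Q=0$ we have $u=\xi\eta^T$, so
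\begin{equation}
\zeta=\tfrac12\big(\xi^T\varepsilon^T(\vec\alpha\cdot\vec\sigma)\xi\big)\big(\eta^T(\vec\beta\cdot\vec\sigma)\varepsilon\eta\big).
\label{lines}
\end{equation}
Both factors are nondegenerate binary quadratic forms. Hence \emph{the complex projective curve $Q=\zeta=0$ consists of four lines, two from each ruling of the quadric}.

Introduce a complex variable $s$ and the polynomials
\begin{equation}
P_\tau(s,q)=Z+\tau Q-2\re(\bar s\zeta)+|s|^2Q=\frac{F+|\zeta-sQ|^2}{Q}+\tau Q .
\end{equation}
They belong to the $40$--dimensional space of real polynomials that are quadratic forms in $q$ with coefficients in the span of $1,s,\bar s,|s|^2$. In this space let $\Sigma$ be the cone of sums $\sum_j|k_j|^2$, where $k_j=s\,l_j-l_j'$ and $l_j,l_j'$ are complex linear forms in $q$. It is closed and has nonempty interior. If $P_\tau=\sum_j|k_j|^2$, comparing coefficients and using Lagrange's identity gives
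\begin{equation}
Q=\sum_j|l_j|^2,\qquad\zeta=\sum_j\bar l_jl_j',\qquad F+\tau Q^2=\sum_{i<j}|l_il_j'-l_jl_i'|^2 .
\label{lagrange}
\end{equation}
So it suffices to show $P_0\in\Sigma$.

Suppose that $P_0\notin\Sigma$. For large $\tau$ the polynomial $P_\tau$ has a positive definite Gram matrix. There is thus a least $\tau>0$ with $P_\tau\in\Sigma$, and we fix this value. Then $P_\tau$ lies on the boundary of $\Sigma$, so $\Lambda(P_\tau)=0$ for some $\Lambda$ spanning an extreme ray of the dual cone $\Sigma^*$.

\subsection{The extreme functional}

A functional $\Lambda$ belongs to $\Sigma^*$ exactly when
\begin{equation}
\Omega=\begin{pmatrix}\rho&\bar C\\ C&\rho'\end{pmatrix}\succeq0,\qquad
\rho=\Lambda(qq^T),\quad C=\Lambda(s\,qq^T),\quad\rho'=\Lambda(|s|^2qq^T).
\end{equation}
The only linear constraint on the Hermitian matrix $\Omega$ is that its blocks be symmetric.

For our $\Lambda$, the range of $\Omega$ contains no vector $(q,sq)$ or $(0,q)$ with $q$ real and nonzero. Otherwise we could subtract from $\Lambda$, within $\Sigma^*$, a positive multiple of the evaluation at $(s,q)$, or of the evaluation at $q$ of the coefficient of $|s|^2$. Both are strictly positive on $P_\tau$, so the difference would be negative on $P_\tau\in\Sigma$.

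If $\rho x=0$ with $x$ real, positivity gives $Cx=\bar Cx=0$. Then $\Omega(0,x)=(0,\rho'x)$, which forces $\rho'x=0$. All blocks are therefore supported on the range of $\rho$. Let $D\ge1$ be its dimension, and on this range put $T=C\rho^{-1}$.

The Schur complement $\rho'-T\bar T\rho$ is not zero. If it were, its imaginary part would give $[T,\bar T]=0$. The real and imaginary parts of $T$, which are self--adjoint for the scalar product $\rho^{-1}$, would have a common real eigenvector $q$. Then $\Omega(\rho^{-1}q,0)=(q,Tq)$ would be a forbidden vector. Hence $\operatorname{rank}\Omega\ge D+1$.

On the other hand, symmetry of the blocks amounts to $2D(D-1)$ real conditions. By extremality, the only Hermitian matrices that satisfy them and are supported on the range of $\Omega$ are the multiples of $\Omega$. So $(\operatorname{rank}\Omega)^2\le1+2D(D-1)$. The two bounds force $D=4$ and $\operatorname{rank}\Omega=5$.

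It follows that $\rho'-T\bar T\rho=nn^\dagger$ for some nonzero $n\in\CC^4$. Let $G(x,x')=x^T\rho^{-1}x'$. This bilinear form satisfies $G(\bar x,x)>0$ for $x\neq0$, and both $T$ and $\bar T$ are symmetric with respect to it. Since $\rho'$ is real,
\begin{equation}
[T,\bar T]\,x=G(n,x)\,\bar n-G(\bar n,x)\,n .
\label{comm}
\end{equation}
From now on linear forms are row vectors. Thus $lT$ is the form $x\mapsto l(Tx)$, and $\bar l$ is the form with conjugate coefficients. The kernel of $\Lambda$ is the three--dimensional space
\begin{equation}
K=\{k:\Lambda(|k|^2)=0\}=\{\,s\,l-lT\ :\ l(n)=0\,\}.
\label{kernel}
\end{equation}

Call a three--dimensional space of forms $sl-l'$ \emph{exceptional} if it is the kernel of an extreme element of $\Sigma^*$ with $\rho\succ0$. Every exceptional space comes with $T$, $n$ and $G$ obeying (\ref{comm}) and (\ref{kernel}).

\emph{Exceptional spaces form an open set.} Indeed, the Hermitian $8\times8$ matrices that annihilate a given three--dimensional space have dimension $25$, and those with symmetric blocks have dimension $40$. The two families meet in dimension at least $25+40-64=1$. At an exceptional space they meet in exactly a line, by extremality. They therefore meet in a continuously varying line nearby. The five positive eigenvalues of $\Omega$ and the condition $\rho\succ0$ persist, and so does extremality.

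\subsection{A normal form}

Write $P_\tau=\sum_j|k_j|^2$. Since $\Lambda(P_\tau)=0$, each $k_j$ lies in $K$, so $l_j(n)=0$ and $l_j'=l_jT$. By Eq.~(\ref{lagrange}), the Hermitian form $\sum_j|l_j(x)|^2$ on $\CC^4$ has matrix $I+iJ$ with $J$ real antisymmetric. It is positive semidefinite and singular. Bringing $J$ to block diagonal form by an orthogonal transformation, we find complex coordinates $z,w$ on $\RR^4$ such that $Q=z\bar z+w\bar w$ and
\begin{equation}
\sum_j|l_j(x)|^2=|z(x)|^2+p\,|\bar w(x)|^2+p'|w(x)|^2,\qquad p,p'\ge0,\quad p+p'=1 .
\end{equation}
On $\CC^4$ the forms $(z,\bar z,w,\bar w)$ are four independent coordinates. We list components of vectors in this order.

Suppose $pp'=0$. Then $P_\tau$ is a sum of two terms $|k_1|^2+|k_2|^2$ with $k_j\in K$. By Eq.~(\ref{lagrange}), $F+\tau Q^2=|\gamma|^2$ with $\gamma=l_1l_2'-l_2l_1'=l_2k_1-l_1k_2$. The Cauchy--Schwarz inequality gives $\Lambda(\gamma)=0$. As $\rho\succ0$, the origin lies in the convex hull of the values of $\gamma$ on the unit sphere. By Brickman's theorem \cite{Brickman}, the joint range of two real quadratic forms on the unit sphere of $\RR^4$ is convex. So $\gamma$ has a zero on the sphere, contradicting $\tau>0$.

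Therefore $0<p,p'<1$. After rescaling $\Lambda$ we may take $n=(0,1,0,0)$ and $\bar n=(1,0,0,0)$. Eq.~(\ref{lagrange}) now reads
\begin{equation}
\zeta=\bar z\cdot(zT)+p\,w\cdot(\bar wT)+p'\,\bar w\cdot(wT).
\label{zeta}
\end{equation}
In particular $Q(\bar n)=\zeta(\bar n)=0$, so $\bar n$ lies on one of the four lines found in Eq.~(\ref{lines}). The lines of the quadric through $\bar n$ are $\bar z=w=0$ and $\bar z=\bar w=0$. Exchanging $w\leftrightarrow\bar w$ and $p\leftrightarrow p'$ if necessary, we may assume that $\zeta$ vanishes on the first. It also vanishes on a second line of the same ruling, which has the form $v_1=v_2=0$ with
\begin{equation}
v_1=z+\theta w,\qquad v_2=\bar w-\theta\bar z,\qquad\theta\in\CC .
\end{equation}
Since $\bar z,w,v_1,v_2$ are independent, $\zeta=\bar zA_1+wA_2$ with $A_1,A_2$ in the span of $v_1,v_2$.

Subtracting this from Eq.~(\ref{zeta}) gives a relation among $\bar z,w,\bar w$ with linear coefficients. Every such relation is given by an antisymmetric matrix of constants, so
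\begin{equation}
zT=A_1+\kappa_2w-\kappa_1\bar w,\qquad
p\,\bar wT=A_2-\kappa_2\bar z-\kappa_0\bar w,\qquad
p'\,wT=\kappa_1\bar z+\kappa_0w .
\label{koszul}
\end{equation}
These three rows of $T$ determine $K$. We can now forget $F$ and $\zeta$. It remains to show that no space of the form (\ref{koszul}) is exceptional.

By openness we may assume $\theta\ne0\ne\kappa_1$. A change in the phase of $z$ makes $\theta>0$. An invertible affine substitution in $s$ preserves $\Sigma^*$ and acts on $T$ by the same affine map. It also preserves the form (\ref{koszul}), because $T=I$ has this form, with $A_i=v_i$ and $(\kappa_0,\kappa_1,\kappa_2)=(p',0,-\theta)$. We may thus set $\kappa_0=0$ and $\kappa_1=p'$. Write $\kappa_2=-p\theta\delta$, and use $\theta w=v_1-z$ and $\theta\bar z=\bar w-v_2$. We arrive at the normal form and its conjugate,
\begin{equation}
\begin{aligned}
wT&=\bar z,&\quad\bar wT&=\delta\bar w+U,&\quad zT&=p\delta z-p'\bar w+p\bar\delta U+V,\\
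\bar w\bar T&=z,& w\bar T&=\bar\delta w+\bar U,&\bar z\bar T&=p\bar\delta\bar z-p'w+p\delta\bar U+\bar V,
\end{aligned}
\label{normal}
\end{equation}
where $U=av_1+bv_2$ and $V=ev_1+fv_2$ for some complex numbers $a,b,e,f$.

We shall use the abbreviations
\begin{equation}
\begin{gathered}
\Theta=1+\theta^2,\qquad\nu=1+|\delta|^2,\qquad b_*=b+\bar\delta a,\qquad f_*=f+\bar\delta e,\qquad\Delta=af-be,\\
m=\nu+\Theta\delta\bar b_*,\qquad\hat m=pm+\Theta\bar f_*,\qquad\lambda=\Delta-p'(a-\delta b),\\
X=\Theta\bar\delta\Delta+\delta f-e,\qquad r=(\bar f-\bar be)/a,\qquad\Xi=\bar bf+br .
\end{gathered}
\end{equation}
By openness again, we may assume that $a$, $\lambda$, $\hat m-m$ and $1-\theta^2|\delta|^2$ are all nonzero. Note that $\bar v_1=\Theta\bar z+\theta v_2$ and $\bar v_2=\Theta w-\theta v_1$.

\subsection{Three values of $G$}

We compute $G$ on the plane spanned by $n$ and the vector
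\begin{equation}
\phi=(-\theta,\delta,1,\theta\delta),\qquad\text{whose conjugate is}\quad\bar\phi=(\bar\delta,-\theta,\theta\bar\delta,1).
\end{equation}
The pair $(v_1,v_2)$ takes the values $(0,-\theta)$, $(1,0)$, $(0,0)$ and $(\Theta\bar\delta,\Theta)$ on $n$, $\bar n$, $\phi$ and $\bar\phi$ respectively. Hence $(\bar U,\bar V)$ equals $(\bar a,\bar e)$ on $n$ and $(\Theta\bar b_*,\Theta\bar f_*)$ on $\phi$.

By Eq.~(\ref{comm}),
\begin{equation}
w[T,\bar T]=\bar w[T,\bar T]=0,\qquad\bar z[T,\bar T]=-G(\bar n,\cdot\,).
\label{rows}
\end{equation}
Together with (\ref{normal}), the first two identities say
\begin{equation}
\bar UT=\bar z(\bar T-\bar\delta),\qquad U\bar T=z(T-\delta).
\label{UT}
\end{equation}
Eq.~(\ref{normal}) also shows that $z$, $w$ and $\bar w$ vanish on $(T-\delta)\phi$, and that $\bar z(\bar T\phi)=\hat m-1$. Evaluating the first identity of (\ref{UT}) on $\phi$ then gives
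\begin{equation}
T\phi=\delta\phi+y\,n,\qquad\bar ay=\hat m-m=\Theta\bar f_*-p'm\ne0 .
\label{Tphi}
\end{equation}

\subsubsection{The form $G(\bar n,\cdot\,)$}

Let $W=T\bar T-p\bar\delta T-p\delta\bar T+p'+p|\delta|^2$. Eqs.~(\ref{normal}) and (\ref{rows}) give $wW=\bar V$ and $\bar wW=V$. From $[T,W]=(T-p\delta)[T,\bar T]$ we get $w[T,W]=\bar z[T,\bar T]$, that is,
\begin{equation}
G(\bar n,\cdot\,)=\bar VT-\bar zW .
\end{equation}
The commutator $[\bar T,W]=[\bar T,T](\bar T-p\bar\delta)$ is annihilated by $\bar w$ and by $w$. Hence $zW=V\bar T$ and $\bar UW=\bar V(\bar T-\bar\delta)$. Since $\bar U=\bar a(\bar z+\theta\bar w)+\bar b(w-\theta z)$, the last equation determines $\bar zW$, and we obtain
\begin{equation}
\bar a\,G(\bar n,\cdot\,)=\bar V(\bar aT+\bar b+\bar\delta)+\theta\bar aV-Y\bar T,
\qquad
Y\equiv\bar V+\theta\bar bV=\bar e\,\bar v_1+\Theta\bar fw+\theta\,\Xi\,v_2-\theta rU .
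\label{Gn}
\end{equation}
Put $h=p\bar\delta+p\delta\bar a+\bar e$, $\hat f=f+p\bar\delta b$ and $w_0=\bar\delta+\Theta\bar b_*$, so that $\delta w_0=m-1$. The values needed for $Y\bar T$ follow from (\ref{normal}) and (\ref{UT}):
\begin{equation}
\begin{array}{c|cccc}
&\bar v_1&w&v_2&U\\\hline
\bar Tn&h&\bar a&-\theta h&-\theta\hat f\\
\bar T\phi&\ \hat m-\Theta\ &\ w_0\ &\ -\theta\hat m\ &0
\end{array}
\end{equation}

We first evaluate (\ref{Gn}) on $n$. We have $\bar U(Tn)=h-\bar\delta$ and $\bar v_2(Tn)=1+\theta^2\hat f$. Using $\bar a\bar V=\bar e\bar U+\bar\Delta\bar v_2$,
\begin{align}
\bar a\,G(\bar n,n)&=\bar e(h-\bar\delta)+\bar\Delta(1+\theta^2\hat f)+\bar e(\bar b+\bar\delta)-\theta^2\bar af
-\big(\bar eh+\Theta\bar a\bar f-\theta^2\Xi h+\theta^2r\hat f\big)\nonumber\\
&=\theta^2\big[(\bar\Delta-r)\hat f+\Xi h-2\bar a\re f\big].
\end{align}
Now $b(\bar\Delta-r)+\Xi=\bar a\,\bar\Xi$ and $f(\bar\Delta-r)+\bar e\,\Xi=\bar a(|f|^2-|r|^2)$. Therefore
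\begin{equation}
G(\bar n,n)=\theta^2\big[\,|f|^2-|r|^2-2\re f+2p\re(\delta\Xi)\,\big].
\label{G1}
\end{equation}

Next we evaluate (\ref{Gn}) on $\phi$, using (\ref{Tphi}):
\begin{align}
\bar a\,G(\bar n,\phi)&=\Theta\bar f_*(\bar b_*+\bar\delta)+\bar e(\hat m-m)-\big(\bar e(\hat m-\Theta)+\Theta\bar fw_0-\theta^2\Xi\hat m\big)\nonumber\\
&=\theta^2\big[\bar\delta\bar f_*+\bar e-\bar fw_0+\Xi\hat m\big].
\end{align}
The second line uses $\Theta(\bar b_*+\bar\delta)=w_0+\theta^2\bar\delta$ and $\Theta-m=\theta^2-\delta w_0$. Multiplying by $\delta$,
\begin{equation}
\delta\bar a\,G(\bar n,\phi)=\theta^2\big[\,\nu\bar f_*-m\bar f+\delta\,\Xi\,(pm+\Theta\bar f_*)\,\big].
\label{G2}
\end{equation}

\subsubsection{The value $G(\bar\phi,\phi)$}

This value is obtained by computing a determinant in two ways. Let $T_0=T-\delta$ and $v_0=\bar z-\delta w$. By Eq.~(\ref{normal}),
\begin{equation}
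wT_0=v_0,\qquad\bar wT_0=U,\qquad zT_0=V+p\bar\delta U-p'(\delta v_1+v_2+\theta v_0).
\label{T0}
\end{equation}
As a system in $(v_0,v_1,v_2)$, these three rows have determinant $\lambda$. The change of coordinates to $(w,v_0,v_1,v_2)$ has determinant $\pm1$ and sends $\phi$ to $(1,0,0,0)$. Since $T_0\phi=yn$, we get $|\det T_0|=|y\lambda|\ne0$.

Define $\chi=\lambda T_0^{-1}\bar\phi$. Solving (\ref{T0}),
\begin{equation}
v_0(\chi)=\lambda\theta\bar\delta,\qquad v_1(\chi)=f-p'-p'\Theta\bar\delta b,\qquad v_2(\chi)=p'\Theta\bar\delta a-e+p'\delta .
\end{equation}
The form $\ell=v_1-\bar\delta v_2$ and its conjugate $\bar\ell=\Theta v_0+\theta(\delta v_1+v_2)$ vanish on $\phi$ and $\bar\phi$. Their values on $\chi$ are $\ell(\chi)=f_*-p'\bar m$ and $\bar\ell(\chi)=\theta X$. The alternating forms $\det(\phi,\bar\phi,\cdot\,,\cdot\,)$ and $\ell\wedge\bar\ell$ are proportional. They are equal, since both take the value $1-\theta^2|\delta|^2\neq0$ on $(\bar n,n)$. Thus
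\begin{equation}
\det(\phi,\bar\phi,\chi,\bar\chi)=|f_*-p'\bar m|^2-\theta^2|X|^2 .
\label{det1}
\end{equation}

Now apply $\bar T_0T_0$ to the four vectors. Using Eq.~(\ref{comm}) for $\bar\phi$ and $\bar\chi$,
\begin{equation}
\begin{aligned}
\phi&\mapsto y\,\bar T_0n,&\qquad\bar\phi&\mapsto\bar y\,T_0\bar n\pmod{n,\bar n},\\
\chi&\mapsto\lambda\bar y\,\bar n,&\bar\chi&\mapsto\big(\bar\lambda y+G(\bar n,\bar\chi)\big)n\pmod{\bar n}.
\end{aligned}
\end{equation}
By the symmetry of $\bar T_0$ we have $\bar y\,G(\bar n,\bar\chi)=G(\bar T_0\bar\phi,\bar\chi)=\bar\lambda\,G(\bar\phi,\phi)$. The pair $(w,\bar w)$ equals $(\bar a,0)$ on $\bar T_0n$ and $(0,a)$ on $T_0\bar n$, so $\det(\bar T_0n,T_0\bar n,\bar n,n)=|a|^2$. Taking determinants and dividing by $|\det T_0|^2=|y\lambda|^2$, we find
\begin{equation}
\det(\phi,\bar\phi,\chi,\bar\chi)=|a|^2\big(|y|^2+G(\bar\phi,\phi)\big).
\end{equation}
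We compare this with (\ref{det1}) and insert $|ay|=|\Theta f_*-p'\bar m|$:
\begin{equation}
|a|^2G(\bar\phi,\phi)=\theta^2\big[\,2p'\re(mf_*)-(2+\theta^2)|f_*|^2-|X|^2\,\big].
\label{G3}
\end{equation}

\subsection{The contradiction}

Let $x=\delta\bar a\,\phi-m\,n$. Since $G$ is positive definite, $a\ne0$ and $\nu/p'>|\delta|^2$, the number
\begin{align}
\Gamma&=G(\bar x,x)+\Big(\frac{\nu}{p'}-|\delta|^2\Big)|a|^2G(\bar\phi,\phi)\nonumber\\
&=\frac{\nu}{p'}|a|^2G(\bar\phi,\phi)-2\re\big[\bar m\,\delta\bar a\,G(\bar n,\phi)\big]+|m|^2G(\bar n,n)
\end{align}
is strictly positive. Insert (\ref{G1}), (\ref{G2}) and (\ref{G3}). The terms in $\re(mf_*)$, $\re f$ and $p\re(\delta\Xi)$ cancel, leaving
\begin{align}
\Gamma/\theta^2&=-\frac{\nu}{p'}\big[(2+\theta^2)|f_*|^2+|X|^2\big]+|m|^2\big(|f|^2-|r|^2\big)-2\Theta\re\big[\delta\bar m\bar f_*(\bar bf+br)\big]\nonumber\\
&=-\frac{\nu}{p'}\big[(2+\theta^2)|f_*|^2+|X|^2\big]+\big|\bar mf-\Theta\bar\delta bf_*\big|^2-\big|\bar mr+\Theta\bar\delta\bar bf_*\big|^2 .
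\end{align}
Finally,
\begin{equation}
\bar mf-\Theta\bar\delta bf_*=\nu f+\Theta\bar\delta^2\Delta=f_*+\bar\delta X .
\end{equation}
By the Cauchy--Schwarz inequality its squared modulus is at most $\nu(|f_*|^2+|X|^2)$. As $0<p'<1$, we get $\Gamma\le0$. This contradiction shows that $P_0\in\Sigma$, and Eq.~(\ref{lagrange}) with $\tau=0$ completes the proof.

\result{3}{Let $B$ and $S$ be real symmetric $3\times3$ matrices and $Z$ a real quadratic form on $\RR^4$. If $QZ+\tr(BRSR^T)$ is nonnegative, then it is a sum of squares of real quadratic forms.}

On the unit sphere, quadratic forms in $q$ are exactly the affine functions of $R$, which gives the formulation ($iii$) of the introduction.

Result 3 also applies outside quantum control. The weighted Procrustes cost $\|ARC-E\|_F^2$, for any real matrices $A,C,E$ of compatible sizes, has the required form. Hence the standard semidefinite relaxation \cite{Brynte} of its minimization over $SO(3)$ gives the exact minimum for all data, with no assumption of low noise.

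\section{Systems with several anisotropy tensors}

The hypothesis of Result 2 cannot be dropped. Consider four qubits with
\begin{equation}
H=\sigma_x^{(1)}\sigma_x^{(2)}+\sigma_y^{(3)}\sigma_y^{(4)}+\sum_{i=1}^4\vec g_i\cdot\vec\sigma^{(i)},
\label{counter}
\end{equation}
where the $\vec g_i$ sum to zero and span $\RR^3$. The span of the quartics constrained by (\ref{critN}) now contains $Q^2$, all $QR_{ij}$ and all $R_{ij}^2$. It therefore contains the following variant of a form of Choi and Lam \cite{ChoiLam}:
\begin{align}
F&=\tfrac58\sum_{i\ne j}R_{ij}^2+3Q(Q+\tr R)-\tfrac{57}{16}(R_{21}^2-R_{12}^2)\nonumber\\
&=12q_0^4+17q_0^2|\vec q\,|^2+5(q_1^2q_2^2+q_2^2q_3^2+q_3^2q_1^2)-57q_0q_1q_2q_3 .
\end{align}
With $x=|q_0|$ and $y=|q_1q_2q_3|^{1/3}$, the inequality of arithmetic and geometric means gives
\begin{equation}
F\ge12x^4+51x^2y^2-57xy^3+15y^4=3(2x-y)^2(x^2+xy+5y^2)\ge0 .
\end{equation}

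For distinct $i,j\in\{1,2,3\}$ set
\begin{equation}
L(q_0^4)=\tfrac15,\quad L(q_i^4)=341,\quad L(q_0^2q_i^2)=5,\quad L(q_i^2q_j^2)=17,\quad L(q_0q_1q_2q_3)=9,
\end{equation}
and let $L$ vanish on the other monomials. The moment matrix splits into three positive blocks $\left(\begin{smallmatrix}5&9\\9&17\end{smallmatrix}\right)$ and one block for the squares $q_a^2$. In the latter, the Schur complement of the entry $1/5$ has $216$ on the diagonal and $-108$ elsewhere. So $L\succeq0$, while $L(F)=-3/5$.

Define $H'$ and $c$ from this $L$ through (\ref{critN}). Any protocol for $H'$ would have overhead $c$, because the traces of the coupling matrices fix it. It would then give $L(F)=\sum_kt_kF(q^{(k)})\ge0$. Hence $H'$ cannot be simulated.

Now suppose that the anisotropy tensors of $H$ span all five dimensions, and that its fields and Dzyaloshinskii--Moriya vectors span $\RR^3$. The constrained quartics then span all products of two of the forms $Q,R_{ij}$, hence all quartics. The cone of achievable pairs $(c,H')$ is thus linearly isomorphic to the dual of the cone of nonnegative quartic forms in four variables. Scheiderer \cite{Scheiderer} proved that the latter cone is not a linear image of the solution set of any linear matrix inequality. A closed convex cone has such a description if and only if its dual has one.

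\result{4}{For the Hamiltonian (\ref{counter}), which has two independent anisotropy tensors, condition (\ref{critN}) is not sufficient. If $H$ has five independent anisotropy tensors and three independent vectors, then no semidefinite program of finite size, with constraints affine in $(c,H')$, characterizes $H'\le_{\rm HLU}cH$.}

\section{Conclusions}

Within the fast--pulse model of \cite{MVL}, one $10\times10$ semidefinite program decides simulability for every pair of two--qubit Hamiltonians and gives the optimal time. The same holds for any number of qubits with a common anisotropy tensor. The reason is that every linear inequality valid on the reachable set has a sum--of--squares proof. This property is lost, in general, once a second tensor is present.

Two questions are not settled here. One is whether larger semidefinite programs describe systems with two, three or four anisotropy tensors; the facial structure for two tensors was studied in \cite{LSS}. The other is time--optimal gate synthesis with an asymmetric interaction. There Result 1 gives the exact set of generators available at each instant, but the best path through that set remains to be found.

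\end{document}
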